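\documentclass[12pt,reqno]{amsart}
\usepackage[left=3cm,top=2cm,right=3cm,bottom=2cm]{geometry}
\usepackage{amssymb}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{defn}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}

\DeclareMathOperator{\DSpec}{DSpec}

\begin{document}

\title{Diminimal families by attaching leaves}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A real symmetric matrix whose underlying graph is a tree of diameter $d$ has at least $d+1$ distinct eigenvalues, and the tree is called diminimal if some matrix attains this bound. Allem, Braga, Hoppen, Oliveira, Sibemberg and Trevisan proved that all unfoldings of the seeds $S_d$, $S'_d$ and $S''_d$ are diminimal. We give a short, self-contained proof of their theorem that treats the three families at once. The tree is grown from its center in rounds, and a single eigenvector computation shows that each round creates at most two new distinct eigenvalues. The matrices are explicit and may be chosen to have integral spectrum.
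\end{abstract}

\maketitle

\section{Introduction}

The inverse eigenvalue problem for a graph $G$ asks which spectra are compatible with the pattern of zeros prescribed by $G$. The matrices in question form the set $\mathcal{S}(G)$ of real symmetric matrices $M=(m_{uv})$, indexed by $V(G)$, in which an off-diagonal entry $m_{uv}$ is nonzero exactly when $uv$ is an edge. The diagonal is unrestricted. We write $\DSpec(M)$ for the set of distinct eigenvalues of $M$, and we are concerned with the parameter
$$q(G)=\min\{|\DSpec(M)| \colon M\in\mathcal{S}(G)\}$$
when $G$ is a tree. The book~\cite{JSbook} is a general reference for this subject.

The \emph{diameter} of a tree is the number of edges on a longest path. Leal-Duarte and Johnson~\cite{LJ} proved the following bound, whose standard proof is recalled in Section~\ref{sec:proof}.

\begin{theorem}\label{thm:LB}
Every tree $T$ of diameter $d$ satisfies $q(T)\geq d+1$.
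\end{theorem}

A tree for which equality holds is called \emph{diminimal}. All trees of diameter at most five are diminimal~\cite{JSdim}, whereas Barioli and Fallat~\cite{BF} found a tree of diameter six that is not. Johnson and Saiago~\cite{JSdim} divided the trees of each diameter into finitely many families $\mathcal{T}(S)$, each generated from a tree $S$, its \emph{seed}, by duplicating branches. Of the twelve families of diameter six, exactly six contain only diminimal trees~\cite{AHS}.

For arbitrary diameter, Allem, Braga, Hoppen, Oliveira, Sibemberg and Trevisan~\cite{ABHOST} introduced seeds $S_d$ (for $d\geq1$), $S'_d$ (for $d\geq4$) and $S''_d$ (for odd $d\geq5$), which we recall in Definition~\ref{def:seeds}. The purpose of this paper is to give a simpler proof of their main result.

\begin{theorem}[{\cite[Theorem 1.2]{ABHOST}}]\label{thm:main}
Let $S$ be any of the seeds $S_d$, $S'_d$ and $S''_d$. Then $q(T)=d+1$ for every $T\in\mathcal{T}(S)$.
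\end{theorem}

The proof in~\cite{ABHOST}, which is the only earlier proof that we know of, assembles $T$ by joining subtrees at their roots. It follows eigenvalue multiplicities with the algorithm of Jacobs and Trevisan~\cite{JT}, through an induction with six assertions about four kinds of matrices. This settles $S_d$, and three further cases settle the other seeds.

We build $T$ in the opposite direction, starting at its center and attaching a layer of leaves in each round. The only tool is Lemma~\ref{lem:leaves}, by which a whole layer costs at most two new distinct eigenvalues. Its hypothesis involves only the diagonal of the matrix, so no information about multiplicities or about the order of the eigenvalues is carried through the induction. The three families differ only in the initial diagonal entries at the center. The existence of realizations with integral spectrum, also proved in~\cite{ABHOST}, is an immediate consequence.

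Several ingredients have precedents. Csikv\'ari~\cite{Cs} constructed trees with integral adjacency spectrum by attaching leaves in rounds, to one color class at a time. Ahmadi et al.~\cite[Section 6]{AACFMN} showed that attaching a leaf to every vertex of a graph at most doubles $q$. Sharing a squared edge weight among copies of a branch is a device of Johnson and Saiago~\cite{JSbranch}, and Fallat et al.~\cite{FHLMNOS} construct matrices with high multiplicities on trees layered by height. Finally, the two signs in Lemma~\ref{lem:leaves} were suggested by the two alternating types of matrices in~\cite{ABHOST}. We have not found the lemma itself in the literature, and our proof does not rely on any result of these papers.

Section~\ref{sec:leaves} contains the lemma, and Section~\ref{sec:seeds} defines the families and records the one property of them that we need. Theorem~\ref{thm:main} is proved in Section~\ref{sec:proof}, and Section~\ref{sec:example} works out an example.

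\section{Attaching leaves to a tree}\label{sec:leaves}

A \emph{signing} of a tree $U$ is a function $\sigma\colon V(U)\to\{-1,1\}$ that takes opposite values on adjacent vertices.

\begin{lemma}\label{lem:leaves}
Let $U$ be a tree with a signing $\sigma$, let $t>0$, and let $M\in\mathcal{S}(U)$ have diagonal entries
$$m_{vv}=\sigma(v)\bigl(t+y(v)\bigr),\qquad\text{where } y(v)\geq0 .$$
Let $U'$ be obtained from $U$ by attaching one or more new leaves to each vertex $v$ with $y(v)>0$, and none to the other vertices. Set $y=0$ on the new leaves. Then there exist a signing $\sigma'$ of $U'$ and a matrix $N\in\mathcal{S}(U')$ with diagonal entries
$$n_{vv}=\sigma'(v)\bigl(t-y(v)\bigr)$$
such that $\DSpec(N)\subseteq\DSpec(M)\cup\{-t,t\}$.
\end{lemma}

\begin{proof}
Let $\sigma'$ be the signing of $U'$ that extends $-\sigma$. This determines the diagonal of $N$. On the edges of $U$, let $N$ agree with $M$. If $u$ is one of $p$ new leaves attached to $v$, let
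$$n_{uv}=n_{vu}=\sqrt{2t\,y(v)/p}>0 .$$
All other entries are zero, so $N\in\mathcal{S}(U')$.

Suppose that $Nx=\lambda x$, where $x\neq0$ and $\lambda\neq\pm t$, and define
$$z_v=\frac{x_v}{\lambda-\sigma(v)t}\qquad\text{for } v\in V(U).$$
We show that $z$ is an eigenvector of $M$ for $\lambda$. Fix $v\in V(U)$ and write $s=\sigma(v)t$. A new leaf $u$ at $v$ has $n_{uu}=s$, so row $u$ of $Nx=\lambda x$ gives $x_u=n_{uv}z_v$. In particular, $z=0$ would force $x=0$, and hence $z\neq0$.

By construction,
$$n_{vv}=m_{vv}-2s\qquad\text{and}\qquad \sum_u n_{uv}^2=2t\,y(v)=2s(m_{vv}-s),$$
where the sum, possibly empty, is over the new leaves at $v$. Moreover, $x_v=(\lambda-s)z_v$, while $x_w=(\lambda+s)z_w$ for every neighbor $w$ of $v$ in $U$, because $\sigma(w)=-\sigma(v)$. With $w$ running over these neighbors, row $v$ of $(N-\lambda I)x=0$ becomes
\begin{align*}
0&=(m_{vv}-2s-\lambda)(\lambda-s)z_v+2s(m_{vv}-s)z_v+(\lambda+s)\sum_w m_{vw}z_w\\
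&=(\lambda+s)\Bigl((m_{vv}-\lambda)z_v+\sum_w m_{vw}z_w\Bigr).
\end{align*}
Since $\lambda+s\neq0$ and $v$ was arbitrary, $Mz=\lambda z$.
\end{proof}

\section{Seeds and branch duplications}\label{sec:seeds}

Let $T$ be a tree of diameter $d$, and let $k=\lfloor d/2\rfloor$. All longest paths of $T$ have the same middle vertex if $d$ is even, and the same two middle vertices if $d$ is odd. These vertices are called \emph{central} and form the \emph{center} of $T$. Every other vertex is a \emph{child} of its neighbor in the direction of the center. The \emph{height} $h(v)$ is $0$ if $v$ has no children, and otherwise exceeds the largest height of a child of $v$ by one. Central vertices have height $k$, and all other vertices have smaller height.

A \emph{branch} at $v$ is a component of $T-v$, rooted at the neighbor of $v$. A \emph{branch duplication} takes a branch at $v$ that contains no central vertex and joins the root of a new copy of it to $v$. (Copying any other branch would increase the diameter.) The trees obtained from a tree $S$ by zero or more branch duplications are its \emph{unfoldings}, and they form the family $\mathcal{T}(S)$.

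Given rooted trees $R_0,\ldots,R_p$, let $R_0\odot(R_1,\ldots,R_p)$ be obtained from disjoint copies of them by joining the root of $R_0$, which remains the root, to each of the other roots. The \emph{binomial trees} are defined by $B_0=K_1$ and $B_{j+1}=B_j\odot B_j$. The following is~\cite[Definition 3.2]{ABHOST}, where $B_0$ is denoted by $S_0$ and $B_j$ by $S_{2j-1}$ for $j\geq1$.

\begin{defn}\label{def:seeds}
The seeds $S_d$ $(d\geq1)$, $S'_d$ $(d\geq4)$ and $S''_d$ $(d\geq5$ odd$)$ are given by
\begin{itemize}
\item[(i)] $S_{2k}=B_{k-1}\odot(B_{k-1},B_{k-1})$ and $S_{2k+1}=B_k\odot B_k$;
\item[(ii)] $S'_{2k}=B_{k-2}\odot(B_{k-1},B_{k-1})$ and $S'_{2k+1}=(B_{k-2}\odot B_{k-1})\odot(B_{k-2}\odot B_{k-1})$;
\item[(iii)] $S''_{2k+1}=(B_{k-2}\odot B_{k-1})\odot B_k$.
\end{itemize}
\end{defn}

\begin{prop}\label{prop:heights}
Every unfolding of $S_d$, $S'_d$ or $S''_d$ has diameter $d$ and has the following property, where $k=\lfloor d/2\rfloor$.
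\begin{itemize}
\item[$(\ast)$] Each vertex $v$ has a child of height $i$ for every $0\leq i<h(v)$, except possibly when $v$ is central and $i=k-2$.
\end{itemize}
\end{prop}

\begin{proof}
The branches at the root of $B_j$ are $B_0,\ldots,B_{j-1}$. By induction, with children and heights taken relative to the root, $B_j$ has height $j$ and each of its vertices has children of all smaller heights.

If $d=2k$, the root of the seed has two branches of height $k-1$ and none higher, so it is the central vertex. If $d=2k+1$, the seed consists of two trees of height $k$ joined at their roots, which are therefore the central vertices. In both cases the diameter is $d$, and the branches rooted at the children of a central vertex are $B_0,\ldots,B_{k-1}$, except that $B_{k-1}$ may be repeated and $B_{k-2}$ may be absent. Thus the seeds satisfy $(\ast)$.

In a branch duplication, each new vertex is as far from the old center as the vertex that it copies, so the diameter and the center do not change. Each old vertex keeps its height and the set of heights of its children, and each new vertex inherits these from a noncentral vertex. Hence $(\ast)$ is preserved.
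\end{proof}

\section{Proof of Theorem~\ref{thm:main}}\label{sec:proof}

For completeness, we begin with the usual argument for the lower bound (see~\cite[Section 3]{AACFMN}).

\begin{proof}[Proof of Theorem~\ref{thm:LB}]
Let $M\in\mathcal{S}(T)$ and let $v_0v_1\cdots v_d$ be a path in $T$. The $(v_0,v_j)$ entry of $M^i$ is zero for $i<j$, and is $m_{v_0v_1}\cdots m_{v_{j-1}v_j}\neq0$ for $i=j$. So $I,M,\ldots,M^d$ are linearly independent. The minimal polynomial of $M$ has degree $|\DSpec(M)|$, which is therefore at least $d+1$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
By Proposition~\ref{prop:heights}, $T$ has diameter $d$ and satisfies $(\ast)$. Let $k=\lfloor d/2\rfloor$, and let $Z$ be the set of central vertices with no child of height $k-2$. For $0\leq j\leq k$, let $T_j$ be the subtree induced by the vertices of height at least $k-j$. Then $T_0$ is the center, $T_k=T$, and $T_j$ is obtained from $T_{j-1}$ by attaching the vertices of height $k-j$ as leaves. By $(\ast)$, a vertex $v$ of $T_{j-1}$ receives no leaf in this round if and only if $j=2$ and $v\in Z$.

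Define functions $y_j$ on $V(T_j)$ as follows. Let $y_0$ be $2$ on $Z$ and $1$ on the rest of the center, and let
$$y_j=j+1-y_{j-1}\qquad(1\leq j\leq k),$$
where $y_{j-1}$ is taken to be $0$ on the new leaves. Then $y_1$ has values in $\{0,1,2\}$ and vanishes exactly on $Z$, and induction gives $1\leq y_j\leq j+1$ for $j\geq2$. Thus, in every round $j$, we have $y_{j-1}\geq0$, and the vertices of $T_{j-1}$ that receive leaves are exactly those at which $y_{j-1}>0$.

Set $t_k=0$ and $t_{j-1}=t_j+j+1$ for $1\leq j\leq k$, so that
\begin{equation}\label{eq:shift}
t_{j-1}>0\qquad\text{and}\qquad t_{j-1}-y_{j-1}=t_j+y_j .
\end{equation}
We construct signings $\sigma_j$ of $T_j$ and matrices $M_j\in\mathcal{S}(T_j)$ with diagonal entries $\sigma_j(v)(t_j+y_j(v))$. For $j=0$, take any signing and any matrix in $\mathcal{S}(T_0)$ with this diagonal. For $j\geq1$, apply Lemma~\ref{lem:leaves} to $M_{j-1}$ with $t=t_{j-1}$, $y=y_{j-1}$ and $U'=T_j$. The resulting matrix $M_j$ has the required diagonal by~\eqref{eq:shift}. After $k$ rounds,
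\begin{equation}\label{eq:spec}
\DSpec(M_k)\subseteq\DSpec(M_0)\cup\{\pm t_0,\ldots,\pm t_{k-1}\}.
\end{equation}
Hence $q(T)\leq|\DSpec(M_k)|\leq|V(T_0)|+2k=d+1$, and Theorem~\ref{thm:LB} gives equality.
\end{proof}

The same construction yields~\cite[Corollary 6.1]{ABHOST}.

\begin{corollary}\label{cor:int}
For every tree $T$ as in Theorem~\ref{thm:main}, some matrix in $\mathcal{S}(T)$ has exactly $d+1$ distinct eigenvalues, all of them integers.
\end{corollary}

\begin{proof}
The numbers $t_j$ are integers, so by~\eqref{eq:spec} it suffices to choose $M_0$ with integer eigenvalues. If $d$ is even, $M_0$ consists of a single integer. If $d$ is odd, its diagonal entries are $a$ and $-b$ for some positive integers $a$ and $b$. The off-diagonal entry $\sqrt{a+b+1}$ then gives the eigenvalues $a+1$ and $-b-1$.
\end{proof}

\section{Example}\label{sec:example}

We carry out the construction for $S''_7$, for which $k=3$ and $(t_0,t_1,t_2,t_3)=(9,7,4,0)$. The center is $\{v_1,v_2\}$, with $Z=\{v_1\}$. The first round adds $v_3$ and $v_4$, the second adds $v_5$, $v_6$ and $v_7$, and the third adds a leaf $u_i$ at each $v_i$. Following Corollary~\ref{cor:int}, we start from
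$$M_0=\begin{pmatrix}11&\sqrt{22}\\ \sqrt{22}&-10\end{pmatrix},$$
whose eigenvalues are $12$ and $-11$. The functions $y_0,y_1,y_2$ and the entries of $M_3$ are as follows.
$$
\begin{array}{l|rrrrrrr}
 & v_1&v_2&v_3&v_4&v_5&v_6&v_7\\ \hline
\text{attached to} & &v_1&v_1&v_2&v_2&v_3&v_4\\
y_0&2&1\\
y_1&0&1&2&2\\
y_2&3&2&1&1&3&3&3\\ \hline
\text{diagonal entry at }v_i&-1&2&3&-3&-1&-1&1\\
\text{diagonal entry at }u_i&4&-4&-4&4&4&4&-4\\
\text{squared entry on the edge attaching }v_i& &22&36&18&14&28&28\\
\text{squared entry on }u_iv_i&24&16&8&8&24&24&24
\end{array}
$$
By~\eqref{eq:spec} and Theorem~\ref{thm:LB}, this matrix of order $14$ satisfies
$$\DSpec(M_3)=\{-11,-9,-7,-4,4,7,9,12\}.$$
Starting from the same $M_0$, the construction realizes this set on every unfolding of $S''_7$.

\end{document}
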